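\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bL}{\mathbb L}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\na}{\nabla}
\newcommand{\De}{\mathit{\Delta}}
\newcommand{\lm}{\lambda}
\newcommand{\f}{\varphi}
\newcommand{\W}{\mathit{\Omega}}
\newcommand{\w}{\omega}
\newcommand{\bu}{\bullet}
\newcommand{\wt}{\widetilde}
\newcommand{\pH}{{}^p\!H}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mot}{\operatorname{Mot}}
\newcommand{\Qed}{\qed\medskip}

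\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Relations among hypergeometric integrals]
{Relations among hypergeometric integrals in terms of the rules of
Kontsevich and Zagier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hypergeometric integral, Twisted cohomology group,
Period conjecture, Vanishing cycle, Character sum}
\subjclass[2020]{33C70, 14F42, 11T24.}

\begin{document}

\begin{abstract}
We study polynomial relations among hypergeometric integrals
$\int f_1^{s_1}\cdots f_r^{s_r}\f$ regarded as functions of the exponents.
We prove the period conjecture of Kontsevich and Zagier for such relations:
every identity obtained by expanding one of them at a rational point
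follows from linearity, change of variables and Stokes' formula.
The only hypothesis is a non-degeneracy of critical points, which holds on
every smooth closed subvariety of a torus.
We also show that an equality of two irreducible integrals of this kind implies
the corresponding equality of character sums over finite fields.
\end{abstract}
\maketitle

\section{Introduction}
A hypergeometric integral is a function
$$I(s)=\int_\De f_1^{s_1}\cdots f_r^{s_r}\,\f$$
of $s=(s_1,\dots,s_r)$, where $f_1,\dots,f_r$ are invertible functions on an
algebraic variety, $\f$ is an algebraic form of top degree and $\De$ is a
twisted cycle. Solutions to Appell's system $F_4$ are of this kind.
Their Pfaffian system is derived in \cite{GKM}, and their quadratic relations
in \cite{GM}, from twisted (co)homology groups.
This method rests on three rules: linearity, change of variables and
Stokes' formula. Many other identities have been found by comparing
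power series or asymptotic behavior, and a basic question is whether
the three rules account for all of them.
For integrals without parameters, this is the period conjecture of
Kontsevich and Zagier \cite{KZ}.

In this paper, we answer the question for polynomial identities valid for all
values of the exponents, on varieties of any dimension over $\overline\Q$.
The Taylor coefficients of $I(s)$ are periods. They have natural lifts to the
algebra $\cP$ of formal periods, in which only the three rules are imposed
and $2\pi i$ is inverted. Thus we have a series $I^\fm(s)\in\cP[[s]]$.
We show in Theorem \ref{th:main} that every polynomial relation among
non-degenerate integrals $I_1(s),\dots,I_p(s)$ and $2\pi i$ also holds among
the series $I_1^\fm(s),\dots,I_p^\fm(s)$.
The same is true for expansions at any rational point.
Non-degeneracy means that the integrand has as many non-degenerate
critical points as the rank of its twisted cohomology group.
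By Proposition \ref{prop:free}, it holds whenever $(f_1,\dots,f_r)$ is a closed
immersion into a torus, as for $F_4$.
Without this hypothesis the statement would be
equivalent to the whole conjecture of \cite{KZ}, which we do not prove.
For arbitrary integrals with one exponent, we show in Theorem \ref{th:general}
that it suffices to add finitely many numerical identities to the three rules.

The proof has two steps. A relation among integrals defines a submodule of a
twisted cohomology group stable under the contiguity operators.
We show that its span is preserved by every element of the motivic Galois
group acting trivially on vanishing cycles and on $2\pi i$. In the non-degenerate
case, the vanishing cycles form a direct sum of Tate motives by
Proposition \ref{prop:tate}; this is a motivic form of the method of
stationary phase. Hence the only transcendence theorem we need is that
of Lindemann on $\pi$.

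Many hypergeometric identities have analogues over finite fields, which are
usually proved one at a time; refer to \cite{Gr}, \cite{An} and \cite{DL},
and to \cite{Ka} for the comparison of the underlying sheaves and differential
equations. In Theorem \ref{th:finite}, we deduce such an analogue from
any equality of two irreducible non-degenerate integrals.
The constant in it is a power of $q$, up to an explicit sign.

The closest earlier theorem is Ayoub's relative version of the period
conjecture \cite{Ay}; see also \cite{Ja}. There the variety moves with an
algebraic parameter, and all numerical identities among periods are admitted
as rules. Here the variety is fixed and no numerical identity is admitted.
Motivic lifts of expansions in exponents are constructed by Brown and Dupont
\cite{BD} for Lauricella's integrals on the punctured line. A general Galois theory of
such expansions has been announced by Brown, Dupont, Fres\'an and
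Tapu\v{s}kovi\'c, and we claim no novelty for the series $I^\fm(s)$.
The treatment of contiguity by sheaves on a torus is due to \cite{LS} and \cite{GL}.
The use of vanishing cycles as a fiber functor in this setting goes back to Deligne;
see \cite{Ma}.
Several cases of the numerical period conjecture, including that of mixed Tate
motives, have been announced very recently; see the references in \cite{J}.
We have not examined these announcements and do not use them.
The Taylor coefficients considered here are in general not of mixed Tate type.

\section{Hypergeometric integrals}
Varieties are defined over $k=\overline\Q\subset\C$. We set $T=\Gm^r$, with
coordinates $t=(t_1,\dots,t_r)$. A \emph{datum} $\fd=(X,Y,Z,f)$ consists of
a smooth affine variety $X$ of pure dimension $n$, reduced divisors $Y$ and $Z$
without common components such that $Y\cup Z$ has simple normal crossings,
and a morphism $f=(f_1,\dots,f_r):X\to T$. The divisors may be empty.
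Chains are allowed to have boundary in $Y$, and forms to have poles along $Z$.

We set $U=X-Z$, and denote by $\W^\bu(U,Y)$ the complex of regular forms on $U$
whose restriction to each component of $Y\cap U$ vanishes.
The twisted cohomology groups and the \emph{rank} of $\fd$ are
$$H^j(\fd)=H^j(\W^\bu(U,Y)[s],\na),\qquad
\rho(\fd)=\dim_{k(s)}k(s)\otimes_{k[s]}H^n(\fd),$$
where
$$\na=d+\w_s\wedge,\qquad \w_s=\sum_{j=1}^r s_j\frac{df_j}{f_j}.$$
Let $\wt U=\{(x,l)\in U(\C)\times\C^r\mid e^{l_j}=f_j(x)\}$, and let $\wt Y$ be
the preimage of $Y$ in it. An \emph{integral of} $\fd$ is an entire function
\begin{equation}
\label{eq:int}
I(s)=\int_\De f^s\f=\int_\De e^{s_1l_1+\dots+s_rl_r}\f,
\end{equation}
where $\f\in\W^n(U)$ and $\De\in H_n(\wt U,\wt Y;\Q)$.
For example, $e^{2\pi i s_j}$ and $c^{s_j}$ $(c\in k^\times)$ are integrals of data
whose $X$ is a point. An integral over a chamber with generically non-resonant
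exponents takes the form (\ref{eq:int}) after multiplication by a polynomial in
the $e^{2\pi i s_j}$; refer to \cite{AK} for this regularization.

A \emph{stratum} is a connected component of $X$ or of an intersection of
components of $Y\cup Z$. Let $x\in X$, and let $S$ be the smallest stratum
containing $x$. For $\lm\in\C^r$, we call $x$ a \emph{non-degenerate critical point}
of $\w_\lm$ if
\begin{itemize}
\item $\w_\lm|_S$ has a non-degenerate zero at $x$, and
\item $\w_\lm|_{S'}$ does not vanish at $x$ for any stratum $S'\supsetneq S$.
\end{itemize}
We say that $\fd$, and any integral of $\fd$, is \emph{non-degenerate}
if $\w_\lm$ has at least $\rho(\fd)$ non-degenerate critical points for some $\lm$.
The set of such $\lm$ is constructible, and it is open in the classical topology
by the implicit function theorem. Hence it then contains a dense Zariski open set.

\begin{lemma}
\label{lem:closure}
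Let $\fd$ and $\fd'$ be non-degenerate data with integrals $I(s)$ and $I'(s)$.
\begin{itemize}
\item[(i)] The product $I(s)I'(s)$ is an integral of the non-degenerate datum
$$\fd\times\fd'=(X\times X',\ Y\times X'\cup X\times Y',\
Z\times X'\cup X\times Z',\ ff').$$
\item[(ii)] For $b\in\Q^r$, the function $I(s+b)$ is a non-degenerate integral.
\item[(iii)] For $\lm\in\Z^r$ outside a proper algebraic subset of $\C^r$,
the datum $\fd_\lm=(X,Y,Z,f_1^{\lm_1}\cdots f_r^{\lm_r})$ with one exponent
$\sigma$ is non-degenerate, and $I(\lm\sigma)$ is an integral of it.
\end{itemize}
\end{lemma}
\proof
(i) The top cohomology of $\fd\times\fd'$ is
$H^n(\fd)\otimes_{k[s]}H^{n'}(\fd')$, and a pair of non-degenerate critical
points is a non-degenerate critical point.

\medskip\noindent
(ii) Take $m\ge1$ with $mb\in\Z^r$, and pull back $\fd$ to the \'etale cover
$u_j^m=f_j$ of $X$. The form $f^b\f$ is algebraic on this cover, and $\De$
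lifts by $u_j=e^{l_j/m}$. The twisted complex of the cover is a sum of $m^r$
complexes obtained from that of $\fd$ by translations of $s$.
Thus the rank and the number of critical points are both multiplied by $m^r$.

\medskip\noindent
(iii) The pair $(U,Y\cap U)$ has finite homotopy type. Hence there is a
Laurent polynomial $\delta\ne0$ such that its $n$-th cohomology with
coefficients in the local system of $f^{-s}$ has dimension $\rho(\fd)$ whenever
$\delta(e^{2\pi is})\ne0$. For $\lm$ outside finitely many hyperplanes,
$\delta(e^{2\pi i\lm\sigma})$ is not identically zero, so that
$\rho(\fd_\lm)=\rho(\fd)$.
\Qed

\begin{fact}[\cite{GL}, \cite{FK}, \cite{LMW}]
\label{fact:torus}
Let $N$ be a perverse sheaf on $T$.
\begin{itemize}
\item[(i)] For rank one local systems $L$ in a dense Zariski open set,
$H^j(T,N\otimes L)$ vanishes for $j\ne0$ and has dimension $\chi(T,N)$ for $j=0$.
\item[(ii)] The number $\chi(T,N)$ is the intersection number of the
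characteristic cycle of $N$ with the graph of a generic invariant $1$-form.
\item[(iii)] If $N$ is simple and $\chi(T,N)=0$, then $N=L[1]\boxtimes N'$ for a
splitting $T=\Gm\times T'$, a rank one local system $L$ on $\Gm$ and a perverse sheaf
$N'$ on $T'$. This also holds with coefficients in $\overline\Q_\ell$.
\end{itemize}
\end{fact}

We call $N$ \emph{negligible} if $\chi(T,N)=0$.

\begin{proposition}
\label{prop:free}
If $f$ is finite and unramified, for instance a closed immersion,
then $\fd$ is non-degenerate.
\end{proposition}
\proof
Let $j_Y:U-Y\to U$ and $j_Z:U\to X$ be the inclusions, and set
\begin{equation}
\label{eq:K}
K=j_{Z*}\,j_{Y!}\,\Q[n].
\end{equation}
Here and below, functors are derived. Both $K$ and $f_*K$ are perverse.
Fact \ref{fact:torus} (i) and inclusion and exclusion give
$$\rho(\fd)=(-1)^n\chi(X-(Y\cup Z))=\sum_S(-1)^{\dim S}\chi(S),$$
where $S$ runs over the strata. The forms $df_j/f_j$ generate the cotangent bundle of $S$.
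Thus the pairs $(x,\lm)$ such that $\w_\lm|_S$ vanishes at $x$ form a vector bundle
$B_S$ over $S$ of total dimension $r$. Its image in $T^*T$ is the characteristic cycle
of $f_*\Q_S[\dim S]$. By generic smoothness and Fact \ref{fact:torus} (ii),
$\w_\lm|_S$ has exactly $(-1)^{\dim S}\chi(S)$ zeros for generic $\lm$, all
non-degenerate. The part of $B_S$ over the smaller strata has dimension less
than $r$, so none of these zeros lies on a smaller stratum.
As this holds for every $S$, we obtain $\rho(\fd)$ non-degenerate critical points.
\Qed

\begin{remark}
\label{rem:examples}
{\upshape
(i) The integrals of \cite{GKM} for $F_4$ are given by
$$f=(v_1,v_2,Q,L),\quad Q=v_1v_2-v_1-v_2,\quad L=1-v_1x_1-v_2x_2,$$
on the complement of $v_1v_2QL=0$ in $\A^2$. This map is a closed immersion,
so they are non-degenerate for every $x\in k^2$.
Under Bailey's condition $c_1+c_2=a+b+1$, the exponents of $Q$ and $L$ add up to $-1$.
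For $x$ outside the singular locus, we can then use the smooth closed surface
$X=\{Q=wL\}$ in $\Gm^3$ with $Z=\{L=0\}$.

(ii) Let $X$ be the complement of an essential real arrangement of affine
hyperplanes, with $Y=Z=\emptyset$, and let the $f_j$ be monomials in their equations.
Suppose that all the hyperplanes have positive exponents in $f^\lm$ for some $\lm$.
Then the rank is the number of bounded chambers \cite{AK}, and each of them contains a
non-degenerate critical point since $\log|f^\lm|$ has negative definite Hessian.
Thus Selberg's integral is non-degenerate.
}
\end{remark}

\section{Motives of twisted cohomology groups}
Let $\Mot(k)$ be the Tannakian category of Nori motives over $k$ with rational
coefficients. We regard a motive $H$ as a representation of the motivic Galois group
$G$ on its Betti realization, and write $H_\C$ for the complexification.
The de Rham realization $H_{dR}$ is a $k$-structure of $H_\C$.

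The algebra $\cP$ of formal periods is generated by the symbols of integrals of
algebraic de Rham classes over relative cycles, modulo linearity, change of variables
and Stokes' formula, with the symbol $\bL$ of $2\pi i$ inverted.
The period conjecture states that the evaluation $\per:\cP\to\C$ is injective.

\begin{fact}[Nori; {\cite[Chapter 13]{HM}}]
\label{fact:torsor}
The scheme $\operatorname{Spec}\cP$ is the $G_k$-torsor of tensor isomorphisms
between the de Rham and Betti realizations. In particular, $\cP$ is spanned by
matrix coefficients $[H,\gamma,\f]$ with $H\in\Mot(k)$, $\gamma\in H^\vee$,
$\f\in H_{dR}$, and its $\C$-valued points are
$$\per_g[H,\gamma,\f]=\gamma(g\f)\qquad(g\in G(\C)).$$
\end{fact}

For a motive $A$, let $\cP(A)$ be the subalgebra given by the Tannakian category
generated by $A$. It is finitely generated over $k$.
Let $\fp(A)$ be the kernel of $\per$ on $\cP(A)$.

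\begin{lemma}
\label{lem:descent}
If $a\in\cP$ satisfies $\per_g(a)=0$ for all $g\in G(\C)$ acting trivially on
$A_\C$, then $a\in\fp(A)\cP$.
\end{lemma}
\proof
Take a motive $B\supset A$ with $a\in\cP(B)$. By Fact \ref{fact:torsor},
$\cP(B)$ is flat over $\cP(A)$. The fiber
$\operatorname{Spec}(\cP(B)\otimes_{\cP(A)}\C)$ over $\per$ is a coset of a complex
algebraic group, so it is reduced. Its points are the $\per_g$ with $g$ trivial on $A_\C$.
Thus $a\otimes1=0$. Since $\cP(A)/\fp(A)\to\C$ is injective, flatness gives
$a\in\fp(A)\cP(B)$.
\Qed

\begin{fact}[\cite{IM}, \cite{Te}, \cite{Tu}]
\label{fact:perverse}
For each quasi-projective variety $V$, there is an abelian category $\Mot(V)$ of
perverse Nori motives, equal to $\Mot(k)$ for a point. It has faithful exact Betti and
$\ell$-adic realizations into perverse sheaves. The categories $D^b\Mot(V)$ have the
six operations, which commute with the realizations. Objects and morphisms descend to
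number fields. A simple object is pure, and its Betti realization underlies a pure
Hodge module. In particular, this realization is semisimple and has quasi-unipotent
local monodromy.
\end{fact}

Objects of $\Mot(V)$ have finite length, and a morphism in $D^b\Mot(V)$ is invertible if
its realization is. We write $M_\C$ for the Betti realization of $M$ with complex
coefficients, and regard objects of $\Mot(k)$ as constant sheaves on $V$.

\begin{lemma}
\label{lem:hom}
For $P,Q\in\Mot(V)$, there are a motive $E$ with $E_\C=\Hom(P_\C,Q_\C)$ and a
morphism $E\otimes P\to Q$ realizing the evaluation map.
\end{lemma}
\proof
The complex $R\Gamma(V,\mathcal Hom(P,Q))$ of motives has no cohomology in
negative degrees, since its realization has none. Hence its $H^0$ maps to it.
Take this $H^0$ as $E$ and use adjunction.
\Qed

Expansion in the exponents is described by the logarithm motives. On $\Gm$, they are
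the symmetric powers of the Kummer motive, whose fiber at $t\ne1$ is
$H^1(\Gm,\{1,t\})(1)$.

\begin{fact}[see \cite{HK}]
\label{fact:log}
For $\nu\ge0$, there is a motivic local system $\cL_\nu$ on $T$, an iterated
extension of Tate motives, whose Betti realization consists of the germs
$$t^{-s}a(2\pi is)\bmod (s)^{\nu+1}\qquad(a\in\Q[s]).$$
Truncation, multiplication by $2\pi is_j$ (from $\cL_\nu(1)$ to $\cL_\nu$), the product of
germs along $T\times T\to T$, and the substitution $s=\lm\sigma$ along a character
$\lm:T\to\Gm$ are morphisms of motives. The motive
$$H_\nu(\fd)=H^n(U,Y\cap U;f^*\cL_\nu)$$
has de Rham realization $H^n(\fd)/(s)^{\nu+1}H^n(\fd)$.
\end{fact}

Evaluation on $\De$ maps the Betti realization of $H_\nu(\fd)$ to
$\Q[2\pi is]/(s)^{\nu+1}$. Let $\De_\alpha\in H_\nu(\fd)^\vee$ be the coefficient
of $(2\pi is)^\alpha$ in this map. For the integral (\ref{eq:int}), we set
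$$I^\fm(s)=\sum_\alpha[H_\nu(\fd),\De_\alpha,\f]\,\bL^{|\alpha|}s^\alpha\in\cP[[s]],$$
where any $\nu\ge|\alpha|$ may be used in the term of $s^\alpha$.
This coefficient is the symbol of the multiple integral
$$\int_\De\f\,\prod_{j=1}^r\frac1{\alpha_j!}
\left(\int_1^{f_j}\frac{du}{u}\right)^{\alpha_j},$$
and $\per I^\fm=I$. By Fact \ref{fact:log} and the K\"unneth morphism,
the series attached to $II'$ on $\fd\times\fd'$ is $I^\fm I'^\fm$, and the series
attached to $I(\lm\sigma)$ on $\fd_\lm$ is $I^\fm(\lm\sigma)$.

We now regard (\ref{eq:K}) as an object of $\Mot(X)$, and set
$$M(\fd)=\pH^0(f_*K)\in\Mot(T),\qquad H_\nu(N)=H^0(T,N\otimes\cL_\nu),$$
where $N$ is a perverse motive or a perverse sheaf on $T$.
Since $f$ and $T$ are affine, Artin's vanishing theorem shows that $f_*K$ lies in perverse
degrees $\le0$, that $H_\nu$ is right exact, and that
$H_\nu(M(\fd))=H_\nu(\fd)$.

The ring $\cD$ of differential operators on $T_\C$ is generated by $t_j^{\pm1}$ and
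$s_j=-t_j\partial/\partial t_j$. It acts on $H^\bu(\fd)\otimes_k\C$, with $t_j$ acting by the
contiguity operator
$$a(s)\eta\mapsto a(s_1,\dots,s_j+1,\dots,s_r)f_j\eta.$$

\begin{fact}[see \cite{LS}]
\label{fact:mellin}
The $\cD$-module $H^{n+j}(\fd)\otimes_k\C$ is regular holonomic, and
corresponds to $\pH^j(f_*K)_\C$ under the covariant Riemann--Hilbert correspondence.
If a regular holonomic module $\cN$ corresponds to $N$, then
$$H_\nu(N)=\cN/(s)^{\nu+1}\cN,\qquad
\dim_{\C(s)}\C(s)\otimes_{\C[s]}\cN=\chi(T,N).$$
The first identification is functorial, and for $N=M(\fd)_\C$ it is the comparison of
twisted Betti and de Rham cohomology.
\end{fact}

\section{Vanishing cycles}
In this section we assume $r=1$. We first write vanishing cycles in terms of the six
operations, following Beilinson \cite{Be}. Fix an even integer $e>0$.
Let $[e]$ be the $e$-th power map of $\Gm$, and let $\cA_\nu$ be the non-derived direct
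image on $\A^1$ of the motivic local system $[e]_*\Q\otimes\cL_\nu^\vee$.
The $\cA_\nu$ form an inductive system, and their stalks at $0$ are $\Q$.

For a function $h:V\to\A^1$, let $\imath$ and $\jmath$ be the inclusions of $\{h=0\}$
and of its complement. For a complex $C$ of motives or of sheaves on $V$, we set
$$\phi_\nu C=\imath^!(C\otimes h^*\cA_\nu).$$
There is a distinguished triangle
\begin{equation}
\label{eq:triangle}
\phi_\nu C\to\imath^*C\to\imath^*\jmath_*\jmath^*(C\otimes h^*\cA_\nu)\to.
\end{equation}
In the Betti realization, the limit of the third term as $\nu\to\infty$ is the part of
the nearby cycles on which the $e$-th power of the monodromy is unipotent.
Thus the limit of $\phi_\nu C$ is the same part of the vanishing cycles,
normalized so as to preserve perversity.

Take a finite set $\Sigma\subset k^\times$. For a complex $C$ on $\Gm$, we set
$$\Phi(C)=\bigoplus_{c\in\Sigma}\varinjlim_\nu H^0(\phi_\nu C),$$
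where $h=t-c$ is used in the summand of $c$.
If $C$ is a complex of motives, then $\Phi(C)$ is a finite-dimensional
representation of $G$, that is, a motive.
The functor $\Phi$ is exact on perverse objects, satisfies $\Phi(C)=\Phi(\pH^0C)$,
and commutes with realization and with tensoring by constant motives.

Given finitely many objects of $\Mot(\Gm)$, we always choose $\Sigma$ to contain their
singular points, and $e$ to be divisible by the orders of all eigenvalues of their local
monodromies. For any subquotient $N$ of their realizations, $\Phi(N)$ is then the full
space of vanishing cycles. Since $\chi(\Gm)=0$, we have
\begin{equation}
\label{eq:dim}
\dim\Phi(N)=\chi(\Gm,N).
\end{equation}
Moreover, $\Phi(N)=0$ if and only if $N$ is a shifted local system.

For a datum $\fd$ and $x\in X(k)$, we use $h=f-f(x)$ to define
$$V_x=\varinjlim_\nu H^0((\phi_\nu K)_x)\in\Mot(k).$$

\begin{lemma}
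\label{lem:local}
If $x$ is a non-degenerate critical point of $df/f$, then $x$ is an isolated point of the
support of the vanishing cycles of $K$, and $V_x\simeq\Q(a)$ for some $a\in\Z$.
\end{lemma}
\proof
The construction is local for the \'etale topology. By the Morse lemma with parameters,
we may assume that $X=\A^n$, $x=0$ and
$$h=y_1+\dots+y_p+z_1^2+\dots+z_m^2,\qquad Y\cup Z=\{y_1\cdots y_p=0\}.$$
The restrictions of $h$ to the strata have no critical point other than $0$.
The complex $K$ is an external product of perverse sheaves on the coordinate lines.
By the Thom--Sebastiani theorem, its vanishing cycles at $0$ are one-dimensional with
monodromy $(-1)^m$. Since $e$ is even, $V_x$ has rank one.

It remains to show that the composition factors of $V_x$ are Tate motives.
By (\ref{eq:triangle}), it is enough to show this for the stalks at $0$ of $K$ and of
$\jmath_*\jmath^*(K\otimes h^*\cA_\nu)$. Both complexes are conic for the contracting
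action $(y,z)\mapsto(u^2y,uz)$. Hence restriction from global cohomology to
the stalk is an isomorphism on realizations, and therefore on motives.

Now $K$ is an iterated extension of shifted Tate twists of the constant sheaves on the
strata $S$, which are linear subspaces. This settles the case of $K$.
As $\cL_\nu^\vee$ is an iterated extension of Tate motives, the second case reduces to
the cohomology of
$$\{(y,z,u)\in S\times\Gm\mid h=u^e\}\simeq\Gm\times(S\cap\{h=1\}).$$
This isomorphism divides $y$ by $u^e$ and $z$ by $u^{e/2}$.
The variety $S\cap\{h=1\}$ is an affine space, a smooth affine quadric
$\sum z_j^2=1$, or empty. Its cohomology groups are sums of Tate motives.
\Qed

\begin{proposition}
\label{prop:tate}
If $\fd$ is non-degenerate, then $\Phi(M(\fd))$ is a direct sum of Tate motives.
\end{proposition}
\proof
We may assume that $\Sigma$ contains the values of $f$ at the non-degenerate critical
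points. For such a point $x$, we take $h=t-f(x)$ on $\Gm$ and write $\cA_\nu$ also for
its pull-backs. The projection morphism, base change and restriction to $x$ give
\begin{equation}
\label{eq:to-stalk}
\imath^!(f_*K\otimes\cA_\nu)\to\imath^!f_*(K\otimes\cA_\nu)
=f_*\phi_\nu K\to(\phi_\nu K)_x.
\end{equation}
Thus we have a morphism of motives
\begin{equation}
\label{eq:phase}
\Phi(M(\fd))=\Phi(f_*K)\to\bigoplus_xV_x.
\end{equation}

We claim that it is surjective. Let $\imath_x$ be the inclusion of $x$ into its fiber.
The projection formula for $f_!$ gives
$$\imath_x^!\phi_\nu K\to f_!\phi_\nu K\to\imath^!f_!(K\otimes\cA_\nu)
=\imath^!(f_!K\otimes\cA_\nu)\to\imath^!(f_*K\otimes\cA_\nu).$$
Its composite with (\ref{eq:to-stalk}) is the natural map from the costalk of
$\phi_\nu K$ at $x$ to the stalk. Its composite with the map (\ref{eq:to-stalk}) for
another point of the fiber is zero. In the limit, the map from the costalk to the stalk
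is an isomorphism, because $x$ is isolated in the support of the vanishing cycles.
This proves the claim.

The source of (\ref{eq:phase}) has dimension $\rho(\fd)$ by (\ref{eq:dim}) and
Fact \ref{fact:mellin}. The target has dimension at least $\rho(\fd)$.
Hence (\ref{eq:phase}) is an isomorphism, and Lemma \ref{lem:local} applies.
\Qed

A subsheaf of $M_\C$ need not come from a submotive of $M$. We show that, up to
local systems, all subsheaves are nevertheless obtained from a single motive.
Let $M\in\Mot(\Gm)$ and $A=\Phi(M)$. For $w\in A_\C$, we have the contraction
$$c_w:A_\C^\vee\otimes M_\C\to M_\C.$$

\begin{proposition}
\label{prop:generate}
There is a submotive $P$ of $A^\vee\otimes M$ with the following property.
For every perverse subsheaf $N$ of $M_\C$, the sum
$$N'=\sum_{w\in\Phi(N)}c_w(P_\C)$$
is contained in $N$, and $N/N'$ is a shifted local system.
\end{proposition}
\proof
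Let $\varepsilon\in\Phi(A^\vee\otimes M)=A^\vee\otimes A$ be the identity; it is
$G$-invariant. Take $P$ minimal among the submotives with $\varepsilon\in\Phi(P)$.

We claim that no proper perverse subsheaf $P'$ of $P_\C$ satisfies
$\varepsilon\in\Phi(P')$. Suppose that there is one. A simple quotient of $P_\C/P'$ is a
composition factor of $Q_\C$ for some simple subquotient $Q$ of $P$.
It is a direct summand of $Q_\C$ by Fact \ref{fact:perverse}. Hence there is a morphism
$\psi:P_\C\to Q_\C$ with $\psi\ne0$ and $\Phi(\psi)\varepsilon=0$.
Let $E$ be as in Lemma \ref{lem:hom}. The map $\psi\mapsto\Phi(\psi)\varepsilon$ is the
realization of the morphism of motives
$$E\to E\otimes\Phi(P)=\Phi(E\otimes P)\to\Phi(Q),$$
so its kernel $E_0$ is a non-zero motive. The morphism $P\to E_0^\vee\otimes Q$ is
non-zero, and its image under $\Phi$ kills $\varepsilon$. Since $\Phi$ is exact, the kernel
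of this morphism contradicts the minimality of $P$. This proves the claim.

Let $w\in\Phi(N)$. Since $\Phi(c_w)\varepsilon=w$, the subsheaf
$P'=P_\C\cap c_w^{-1}(N)$ satisfies $\varepsilon\in\Phi(P')$.
By the claim, $c_w(P_\C)\subset N$. Thus $N'\subset N$.
We also have $w\in\Phi(N')$ for all such $w$, which means $\Phi(N/N')=0$.
\Qed

\section{Relations in terms of formal periods}
Let $I_1,\dots,I_p$ be integrals of data with the same exponents $s$. We consider a relation
\begin{equation}
\label{eq:relation}
R(s,2\pi i,I_1(s),\dots,I_p(s))=0\qquad(s\in\C^r),
\end{equation}
where $R$ is a polynomial with coefficients in $k$. We set
$$R^\fm(s)=R(s,\bL,I_1^\fm(s),\dots,I_p^\fm(s))\in\cP[[s]].$$
Each monomial in $I_1,\dots,I_p$ is an integral $J_a=\int_{\De_a}f_a^s\f_a$ of a product
datum $\fd_a$; for the monomial $1$ we take a point with $f=1$.
Thus (\ref{eq:relation}) and $R^\fm$ take the form
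$$\sum_aR_a(s,2\pi i)J_a(s)=0,\qquad R^\fm(s)=\sum_aR_a(s,\bL)J_a^\fm(s).$$

\begin{theorem}
\label{th:general}
Let $r=1$, and suppose that (\ref{eq:relation}) holds for integrals of arbitrary data. Set
$$M=\bigoplus_aM(\fd_a),\qquad B=\Q(1)\oplus\Phi(M).$$
Then every coefficient of $R^\fm(s)$ lies in the finitely generated ideal $\fp(B)\cP$.
\end{theorem}
\proof
The $\cD$-module $\cM$ corresponding to $M_\C$ is the direct sum of the top twisted
cohomology groups of the $\fd_a$, tensored with $\C$. By Stokes' formula, integration over
the cycles $\De_a$ defines a $\C[s]$-linear map $\gamma$ from $\cM$ to the entire
functions. It satisfies
$$\gamma(t\eta)(s)=\gamma(\eta)(s+1).$$
Hence $\cN=\ker\gamma$ is a $\cD$-submodule, and it corresponds to a perverse subsheaf
$N$ of $M_\C$. The relation (\ref{eq:relation}) says that
$$\xi=\sum_aR_a(s,2\pi i)\f_a\in\cN.$$
By Fact \ref{fact:mellin}, $\gamma$ induces maps
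$$\gamma_\nu:H_\nu(M)_\C\to\C[s]/(s^{\nu+1}),$$
which vanish on the image of $H_\nu(N)$.

Let $g\in G(\C)$ act trivially on $B_\C$. Since it is trivial on $\Q(1)$, it acts
$\C[s]$-linearly on $H_\nu(M)_\C$, and $\per_g\bL=2\pi i$. By the definition of the series
$J_a^\fm$, we have
\begin{equation}
\label{eq:conjugate}
\per_gR^\fm(s)\equiv\gamma_\nu(g\xi)\mod s^{\nu+1}.
\end{equation}

Take $A=\Phi(M)$, $P$ and $N'$ as in Proposition \ref{prop:generate}.
Let $W_\nu$ be the image of $H_\nu(N')$ in $H_\nu(M)_\C$.
Let $P_\nu$ be the image of $H_\nu(P)_\C$ in $A_\C^\vee\otimes H_\nu(M)_\C$;
it is stable under $G(\C)$. Since $H_\nu$ is right exact, we have
$$W_\nu=\sum_{w\in\Phi(N)}c_w(P_\nu).$$
The element $g$ acts trivially on $A_\C^\vee$, so it commutes with every contraction $c_w$.
Therefore $gW_\nu=W_\nu$. Note that $\gamma_\nu(W_\nu)=0$ since $N'\subset N$.

The quotient $N/N'$ is a shifted local system on $\Gm$. If $\mu$ is its monodromy, then
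$H_\nu(N/N')$ is the cokernel of $\mu e^{-2\pi is}-1$ modulo $s^{\nu+1}$.
The determinant of this matrix is $s^m$ times a unit of $\C[[s]]$ for some $m$.
Thus $s^m$ kills $H_\nu(N/N')$ for every $\nu$, and $s^m\xi\in W_\nu$. It follows that
$$s^m\gamma_\nu(g\xi)=\gamma_\nu(g(s^m\xi))=0.$$
As $m$ does not depend on $\nu$, (\ref{eq:conjugate}) gives $\per_gR^\fm(s)=0$ in $\C[[s]]$.
Apply Lemma \ref{lem:descent} to each coefficient.
\Qed

\begin{theorem}
\label{th:main}
Let $I_1,\dots,I_p$ be non-degenerate integrals with any number of exponents,
and let $R$ be a polynomial over $\overline\Q$. Then
$$R(s,2\pi i,I_1(s),\dots,I_p(s))=0$$
holds identically in $s$ if and only if
$$R(s,\bL,I_1^\fm(s),\dots,I_p^\fm(s))=0\quad\text{in }\cP[[s]].$$
\end{theorem}
\proof
The second equality implies the first by evaluation. Assume the first.
The data $\fd_a$ are non-degenerate by Lemma \ref{lem:closure} (i).

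Let $r=1$. By Proposition \ref{prop:tate}, the motive $B$ of Theorem \ref{th:general} is a
direct sum of Tate motives, so that $\cP(B)=k[\bL,\bL^{-1}]$.
Since $\pi$ is transcendental, $\fp(B)=0$. Hence $R^\fm=0$.

For general $r$, Lemma \ref{lem:closure} (iii) and the case $r=1$ show that
$R^\fm(\lm\sigma)=0$ for all $\lm$ in a Zariski dense subset of $\Z^r$.
Each homogeneous part of $R^\fm$ is a polynomial with coefficients in the $\Q$-vector space
$\cP$, and it vanishes on this subset. Thus it is zero.
\Qed

\begin{cor}
\label{cor:rational}
Suppose that non-degenerate integrals satisfy (\ref{eq:relation}), and let $b\in\Q^r$.
Then the numerical identity
$$R(b,2\pi i,I_1(b),\dots,I_p(b))=0$$
holds in $\cP$, where $I_j(b)$ is regarded as the integral of an algebraic form on a Kummer
cover. So does every identity obtained by differentiating (\ref{eq:relation}) at $s=b$.
\end{cor}
\proof
Replace $s$ by $s+b$, and use Lemma \ref{lem:closure} (ii) and Theorem \ref{th:main}.
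\Qed

\begin{remark}
{\upshape
Theorem \ref{th:main} asks for no information on how a relation was proved.
By Proposition \ref{prop:free} and Remark \ref{rem:examples}, it applies to every polynomial
relation among beta integrals, Selberg integrals and the integrals for $F_4$ at algebraic
points $x$, and to determinant formulas such as that of \cite{Va}.
On the other hand, the constant map $f=1$ gives data whose integrals are periods of arbitrary
smooth affine varieties relative to normal crossing divisors. Their symbols generate $\cP$ over
$k[\bL^{-1}]$ \cite{HM}. Thus the theorem for all data is equivalent to the period conjecture.
}
\end{remark}

\section{Character sums}
In this section, $r$ is arbitrary and $Y=Z=\emptyset$. We call a datum $\fd$
\emph{irreducible} if $\C(s)\otimes H^j(\fd)=0$ for $j\ne n$, and
$\C(s)\otimes H^n(\fd)$ is non-zero and has no non-trivial $\C(s)$-subspace stable under
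the contiguity operators. By Fact \ref{fact:mellin}, this means that the perverse cohomology
sheaves of $(f_*K)_\C$ have just one non-negligible composition factor, and that it occurs
in degree $0$. A smooth connected closed subvariety of $T$ with non-zero Euler characteristic
gives an irreducible datum. Irreducibility is preserved by multiplication with beta integrals,
since they have rank one.

Given a model of $\fd$ over a ring $\mathcal O\subset k$, a homomorphism $\mathcal O\to\F_q$
and a character $\chi$ of $T(\F_q)$, we set
$$S_q(\fd,\chi)=\sum_{x\in X(\F_q)}\chi(f(x)).$$

\begin{theorem}
\label{th:finite}
Let $\fd$ and $\fd'$ be irreducible non-degenerate data of dimensions $n$ and $n'$.
Suppose that some integrals $I$ of $\fd$ and $I'$ of $\fd'$ satisfy
$$a(s)I(s)=a'(s)I'(s)\not\equiv0\qquad(a,a'\in\C[s]).$$
Then there are an integer $w$, a constant $C$ and models over a finitely generated ring
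$\mathcal O\subset k$ such that, for every homomorphism $\mathcal O\to\F_q$,
$$S_q(\fd',\chi)=(-1)^{n-n'}q^{w}S_q(\fd,\chi)$$
holds for all but at most $Cq^{r-1}$ characters $\chi$ of $T(\F_q)$.
\end{theorem}
\proof
Integration embeds $\C(s)\otimes H^n(\fd)$ and $\C(s)\otimes H^{n'}(\fd')$ into the
meromorphic functions, since they are irreducible. The two images have a non-zero element in
common, so they coincide. The non-negligible simple $\cD$-modules of $\fd$ and $\fd'$ are
torsion-free over $\C[s]$, so they embed into this space. Each spans it over $\C(s)$.
Hence they meet non-trivially and are equal. Let $N$ be the corresponding perverse sheaf.

Let $P$ be the composition factor of $M(\fd)$ whose realization contains $N$, and define $P'$
similarly. Then $P_\C$ and $P'_\C$ are direct sums of $N$ and negligible sheaves.
We show that $P'$ is a Tate twist of $P$.
For a character $\lm:T\to\Gm$, set $\Psi=\Phi\circ\pH^0\lm_*$.
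We choose $\lm$ generic. By Fact \ref{fact:torus} (i) and (\ref{eq:dim}), each of the finitely
many composition factors $N_1$ of the perverse cohomology of $(f_*K)_\C$ and $(f'_*K')_\C$
satisfies
$$\dim\Psi(N_1)=\chi(T,N_1),\qquad\Phi(\pH^j\lm_*N_1)=0\quad(j\ne0).$$
The long exact sequences give $\Psi(P)\simeq\Phi(M(\fd_\lm))$.
This is a direct sum of Tate motives by Lemma \ref{lem:closure} (iii) and
Proposition \ref{prop:tate}, and so is $\Psi(P')$.

Let $E$ be the motive of Lemma \ref{lem:hom} for $P$ and $P'$. We have a morphism
$$E\to\Psi(P)^\vee\otimes\Psi(P').$$
The realization of its kernel $E_0$ consists of the maps vanishing on $N$, and has codimension
one. The image of $E_0\otimes P\to P'$ is negligible, so it is zero because $P'$ is simple.
Thus $E_0=0$, and $E$ is a rank one submotive of a sum of Tate motives.
Hence $E$ is a Tate motive, and $E\otimes P\to P'$ is an isomorphism.

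Verdier duality now gives an equality
\begin{equation}
\label{eq:classes}
\big[f'_!\Q[n']\big]-\big[f_!\Q[n](-w)\big]=\sum_j\pm[Q_j]
\end{equation}
in the Grothendieck group of $\Mot(T)$, with $w\in\Z$ and negligible simple objects $Q_j$.
It involves finitely many objects and morphisms, so it holds over a number field.
We take realizations with coefficients in $\overline\Q_\ell$.

After enlarging the field, we split each $Q_j$ into geometrically isotypic summands $Q$.
By Fact \ref{fact:torus} (iii), $Q$ is geometrically of the form $L[1]\boxtimes Q'$ on
$T=\Gm\times T'$. The local system $L$ has finite order $m$ by quasi-unipotence.
Hence $([m]\times1)^*Q$ is geometrically a shifted pull-back from $T'$.
This is expressed by an adjunction morphism being invertible, so it holds over the number field.
Consequently $Q$ is a direct summand of
$$([m]\times1)_*([m]\times1)^*Q\simeq[m]_*\overline\Q_\ell[1]\boxtimes Q''$$
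for a perverse sheaf $Q''$ on $T'$.

We spread out these isomorphisms and (\ref{eq:classes}) over a ring $\mathcal O$ in which
$\ell$ and the integers $m$ are invertible. Let $\chi_1$ be the restriction of $\chi$ to the
factor $\Gm$. If $\chi_1^m\ne1$, the twist of $Q$ by $\chi$ has no cohomology with compact
support, by the K\"unneth formula. This excludes at most $m(q-1)^{r-1}$ characters for each $Q$.
For the remaining characters, (\ref{eq:classes}) and the Grothendieck trace formula yield the
theorem.
\Qed

\begin{thebibliography}{GKM}
\bibitem[An]{An} G.W. Anderson, The evaluation of Selberg sums,
\textit{C. R. Acad. Sci. Paris} \textbf{311} (1990).
\bibitem[AK]{AK} K. Aomoto and M. Kita,
\textit{Theory of Hypergeometric Functions}, Springer, 2011.
\bibitem[Ay]{Ay} J. Ayoub, Une version relative de la conjecture des p\'eriodes de
Kontsevich--Zagier, \textit{Ann. of Math.} \textbf{181} (2015).
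\bibitem[Be]{Be} A. Beilinson, How to glue perverse sheaves,
Lecture Notes in Math. \textbf{1289}, Springer, 1987.
\bibitem[BD]{BD} F. Brown and C. Dupont, Lauricella hypergeometric functions, unipotent
fundamental groups of the punctured Riemann sphere, and their motivic coactions,
arXiv:1907.06603.
\bibitem[DL]{DL} J. Denef and F. Loeser, Character sums associated to finite Coxeter groups,
\textit{Trans. Amer. Math. Soc.} \textbf{350} (1998).
\bibitem[FK]{FK} J. Franecki and M. Kapranov, The Gauss map and a noncompact Riemann--Roch
formula for constructible sheaves on semiabelian varieties,
\textit{Duke Math. J.} \textbf{104} (2000).
\bibitem[GL]{GL} O. Gabber and F. Loeser, Faisceaux pervers $\ell$-adiques sur un tore,
\textit{Duke Math. J.} \textbf{83} (1996).
\bibitem[GKM]{GKM} Y. Goto, J. Kaneko and K. Matsumoto, Pfaffian of Appell's hypergeometric
system $F_4$ in terms of the intersection form of twisted cohomology groups,
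arXiv:1502.00795.
\bibitem[GM]{GM} Y. Goto and K. Matsumoto, The monodromy representation and twisted period
relations for Appell's hypergeometric function $F_4$,
\textit{Nagoya Math. J.} \textbf{217} (2015).
\bibitem[Gr]{Gr} J. Greene, Hypergeometric functions over finite fields,
\textit{Trans. Amer. Math. Soc.} \textbf{301} (1987).
\bibitem[HK]{HK} A. Huber and G. Kings, Polylogarithm for families of commutative group
schemes, \textit{J. Algebraic Geom.} \textbf{27} (2018).
\bibitem[HM]{HM} A. Huber and S. M\"uller-Stach,
\textit{Periods and Nori Motives}, Springer, 2017.
\bibitem[IM]{IM} F. Ivorra and S. Morel, The four operations on perverse motives,
\textit{J. Eur. Math. Soc.} \textbf{26} (2024).
\bibitem[Ja]{Ja} E. Jacobsen, Malcev completions, Hodge theory, and motives, preprint.
\bibitem[J]{J} Joint algebraic independence of Gamma values, prime logarithms, odd zeta and
even beta values, arXiv:2612.21001.
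\bibitem[Ka]{Ka} N.M. Katz, \textit{Exponential Sums and Differential Equations},
Princeton Univ. Press, 1990.
\bibitem[KZ]{KZ} M. Kontsevich and D. Zagier, Periods, in
\textit{Mathematics Unlimited, 2001 and Beyond}, Springer, 2001.
\bibitem[LMW]{LMW} Y. Liu, L. Maxim and B. Wang, Perverse sheaves on semi-abelian varieties,
\textit{Selecta Math.} \textbf{27} (2021).
\bibitem[LS]{LS} F. Loeser and C. Sabbah, \'Equations aux diff\'erences finies et
d\'eterminants d'int\'egrales de fonctions multiformes,
\textit{Comment. Math. Helv.} \textbf{66} (1991).
\bibitem[Ma]{Ma} N. Markarian, Multiplicative convolution and double shuffle relations,
arXiv:2604.26357.
\bibitem[Te]{Te} L. Terenzi, Tensor structure on perverse Nori motives, arXiv:2401.13547.
\bibitem[Tu]{Tu} S. Tubach, On the Nori and Hodge realisations of Voevodsky motives,
arXiv:2309.11999.
\bibitem[Va]{Va} A.N. Varchenko, The Euler beta-function, the Vandermonde determinant,
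Legendre's equation, and critical values of linear functions on a configuration of
hyperplanes I, \textit{Math. USSR Izv.} \textbf{35} (1990).
\end{thebibliography}

\end{document}
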